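# Minimal conversion times of mixed quantum states under fixed-norm generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the shortest time in which a generator of fixed norm converts one mixed quantum state into another. Prośniak and Życzkowski determined this time for pure states and gave lower bounds for mixed ones. For non-Hermitian Hamiltonians of unit operator norm, we give a spectral formula that determines the minimal time within a factor 3.03, for every pair of states in every dimension. Its relative error vanishes quadratically at short times, uniformly in the states and the dimension. For any other unitarily invariant norm, a convex program gives the minimal time to leading order, with the same uniformity. For a qubit we find the exact minimal time and an optimal generator, for all mixed states and all unitarily invariant norms. A one-sided version of the spectral formula determines, within a factor 10.3, the minimal time under time-dependent Lindblad generators of unit diamond norm.

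## I. Introduction

State preparation, cooling and information transfer all require a quantum system to be steered to a target with limited resources. The norm of the generator is a simple measure of these resources, because it does not depend on the state. One would like to know the shortest conversion time that a given norm allows.

Quantum speed limits (QSLs) bound this time from below, while time-optimal control supplies protocols that bound it from above. Prośniak and Życzkowski [1] made the two meet for pure states. Under non-Hermitian Hamiltonians of unit unitarily invariant norm, the minimal time is $\sqrt{\lambda^2+\theta^2}$, where $\lambda$ is the logarithmic change of the length of the state vector and $\theta$ is its rotation angle. For mixed states they deduced QSLs for non-Hermitian and Lindblad dynamics, which are in general not tight.

Three other works are close to this problem. Hörnedal *et al.* [2] obtained a non-Hermitian QSL from the Bures geometry. Fernández de Bobadilla *et al.* [3] bounded Lindblad conversion times from below, using the fact that the final state dominates the state evolved without jumps. Fernández de Bobadilla [4] solved the unital Lindblad problem for a qubit, for a cost built from the Hamiltonian and the Kossakowski matrix. None of these works gives a matching upper bound for general mixed states in arbitrary dimension. In fact, the bounds of [1–3] that apply to our generators can miss the minimal time by an arbitrarily large factor, already for a qutrit (Section IV B).

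Our main results are lower bounds together with protocols that nearly attain them. We associate with a mixed state the ellipsoid of its pure components. The theorem of [1] limits how far each component can travel, which gives a QSL. For the converse we need a single linear map that moves all the components at once. We obtain it from the Li–Sze theorem on higher rank numerical ranges [5]. For a qubit, a separate argument solves the problem exactly.

## II. Setting and results

### A. Setting and definitions

Let $\mathcal H=\mathbb C^n$ and $\hbar=1$. We write $\|\cdot\|$ for the vector norm and the operator norm. The symbol $|||\cdot|||$ denotes a unitarily invariant norm equal to 1 on rank-one projections, so that $\|X\|\le|||X|||$. A *state* is a non-zero positive semidefinite operator, and it is *normalised* if its trace is 1. The initial and final states $\rho_i,\rho_f$ have eigenvalues $p_1\ge\dots\ge p_n$ and $q_1\ge\dots\ge q_n$, respectively.

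A non-Hermitian Hamiltonian $G(t)$ is represented by the generator $A(t)=-iG(t)$. Its propagator solves $\dot\Phi=A\Phi$, $\Phi(0)=1$.

**Definition 1 (Minimal times).** We set
$$\tau:=\inf\{T\ge0:\ \Phi(T)\rho_i\Phi(T)^\dagger=\rho_f\text{ for some measurable }A\text{ with }|||A(t)|||\le1\},$$
and write $\tau_{op}$ in the case of the operator norm. For normalised states, $\tau_\diamond$ is the analogous infimum over time-dependent Lindblad generators with diamond norm $\|L(t)\|_\diamond\le1$.

By reparametrising time, one sees that $\tau$ is also the infimum of the *cost* $\int|||A|||\,dt$ over generators performing the conversion. For the same reason, the condition $|||A(t)|||=1$ of [1] gives the same $\tau$. These remarks also apply to $\tau_\diamond$. By time reversal, $\tau$ is symmetric in the two states.

For non-zero vectors put
$$d(\psi,\phi):=\sqrt{\lambda^2+\theta^2},\qquad \lambda=\log\frac{\|\phi\|}{\|\psi\|},\qquad\theta=\arccos\frac{\mathrm{Re}\langle\psi|\phi\rangle}{\|\psi\|\|\phi\|}.$$
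The *pure components* of a state $\rho$ form the punctured ellipsoid
$$E(\rho):=\{\psi\ne0:\ |\psi\rangle\langle\psi|\le\rho\}=\{\sqrt\rho\,a:\ \|a\|\le1\}\setminus\{0\}.$$

**Definition 2 (Distances between states).** Let
$$\kappa_\to:=\sup_{w\ge0}\lambda_{\max}\big[(1+w\rho_i)(1-w\rho_f)\big],\qquad\Theta_\to:=\arccos\kappa_\to^{-1/2}\in[0,\pi/2],$$
$$\Lambda_\to:=\max\Big\{0,\ \max_{j:\,p_j>0}\tfrac12\log\frac{p_j}{q_j}\Big\},\qquad\Delta_\to:=\max\{\Theta_\to,\Lambda_\to\},$$
$$D_\to:=\sup_{\psi\in E(\rho_i)}\ \inf_{\phi\in E(\rho_f)}d(\psi,\phi).$$
A symbol without an arrow denotes the larger of the values for the two orderings of the states.

The product defining $\kappa_\to$ is similar to a Hermitian matrix, so its eigenvalues are real. Computing $\Delta$ requires only eigenvalues and a maximisation over one real variable. The quantity $D$ is the Hausdorff distance between the two ellipsoids in the metric $d$.

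We use four known results.

**Fact 1** ([1], Theorem 1). If $\|A(t)\|\le1$, then $d(\psi,\Phi(T)\psi)\le T$ for every $\psi\neq0$.

**Fact 2** (Douglas [6]). If $\|Xa\|\le h\|Ya\|$ for all $a$, then $X=CY$ with $\|C\|\le h$. Likewise, $XX^\dagger\le YY^\dagger$ implies $X=YW$ for a contraction $W$.

**Fact 3** (Li and Sze [5], Theorem 2.2). Let $K,Q$ be Hermitian forms on $\mathbb C^N$. Suppose that every real linear combination of them is non-negative on some $n$-dimensional subspace. Then $K$ and $Q$ vanish on a common $n$-dimensional subspace.

**Fact 4** ([7], Chapter IX). Let $R,S\ge0$. Then $\left(\begin{smallmatrix}R&B\\B^\dagger&S\end{smallmatrix}\right)\ge0$ if and only if $B=R^{1/2}CS^{1/2}$ for a contraction $C$. In that case $|||B|||^2\le|||R|||\;|||S|||$.

### B. Main results

**Theorem 1 (Non-Hermitian dynamics, operator norm).** For all states $\rho_i,\rho_f$ in any dimension,
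$$\Theta\le D\le\tau_{op}\le\operatorname{artanh}(\sin\Theta),\tag{1}$$
$$\Delta\le\tau_{op}\le3.03\,\Delta.\tag{2}$$

Since $\operatorname{artanh}(\sin\Theta)=\Theta+\Theta^3/6+O(\Theta^5)$, the lower bound is asymptotically exact at short times. The error term depends neither on the dimension nor on how small the eigenvalues are. Section IV shows that both outer bounds in (1) are attained for every value $\Theta<\pi/2$.

The lower bounds of Theorem 1 hold for every unitarily invariant norm, because $\tau\ge\tau_{op}$. The next result takes the choice of norm into account.

**Theorem 2 (Non-Hermitian dynamics, arbitrary norm).** Let $\mu$ be the infimum of $\max\{|||R|||,|||S|||\}$ over all $R,S,B_1,B_2$ such that
$$\begin{pmatrix}R&B_k\\B_k^\dagger&S\end{pmatrix}\ge0\ \ (k=1,2),\quad(1+B_1)\rho_i(1+B_1)^\dagger\le\rho_f,\quad(1-B_2)\rho_f(1-B_2)^\dagger\le\rho_i.$$
Then
$$\log\frac{1+2\mu}{1+\mu}\le\tau\le\log\frac{1-\mu}{1-2\mu},\tag{3}$$
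where the upper bound assumes $\mu<1/2$. In particular, $\tau=\mu+O(\mu^2)$ as $\mu\to0$, with a universal constant.

By Schur complements, all the constraints are linear matrix inequalities, so the program is convex. A one-directional relaxation of this kind serves as a lower bound in [3, Eq. (17)]. Coupling the two directions through $R$ and $S$ is what yields the upper bound.

For $n=2$ the answer is exact. The dynamics preserves rank and [1] covers rank one, so we consider invertible states. Write
$$\rho=e^{2a}\big(\sqrt{1+|x|^2}+x\cdot\vec\sigma\big),\qquad a\in\mathbb R,\ x\in\mathbb R^3,\tag{4}$$
where $\vec\sigma$ is the vector of Pauli matrices. Let $\lambda=a_f-a_i$. Let $\varphi\in[0,\pi]$ be the angle between $x_i$ and $x_f$, with $\varphi=0$ if either vector vanishes. Equip $\mathbb C$ with Hamilton's cigar metric $|dz|^2/(1+|z|^2)$ [8], and let $\ell(\chi)$ be the distance from $|x_i|$ to $|x_f|e^{i\chi}$.

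**Theorem 3 (Time-optimal evolution of a mixed qubit).** For every unitarily invariant norm,
$$\tau=\min_{0\le\beta\le\varphi}N\Big(\sqrt{4\lambda^2+\beta^2},\ \ell(\varphi-\beta)\Big),\qquad N(u,v):=\tfrac12|||\operatorname{diag}(u+v,u-v)|||.\tag{5}$$
Identify a plane containing $x_i,x_f$ with $\mathbb C$, so that $x_i=|x_i|$ and $x_f=|x_f|e^{i\varphi}$, and let $\nu$ be its positively oriented unit normal. Let $\beta$ be a minimiser in (5), and let $z:[0,1]\to\mathbb C$ be a shortest geodesic from $|x_i|$ to $|x_f|e^{i(\varphi-\beta)}$. For $\rho_i\neq\rho_f$, the minimal time is attained by
$$G^*(t)=\frac1\tau\Big[i\lambda+\frac\beta2\,\nu\cdot\vec\sigma+\frac i2\,w(t/\tau)\cdot\vec\sigma\Big],\qquad w(s)=\frac{e^{i\beta s}z'(s)}{\sqrt{1+|z(s)|^2}}.\tag{6}$$

The geodesics are given in elementary functions in (11) below. The Hermitian part of $G^*$ is constant, and its anti-Hermitian part rotates uniformly. Unlike the pure-state time, (5) depends on the norm.

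Finally, the one-sided quantities govern Lindblad dynamics.

**Theorem 4 (Lindblad dynamics).** For all normalised states in any dimension,
$$\Delta_\to\le\max\{D_\to,\Lambda_\to\}\le\tau_\diamond\le(4+2\pi)\,\Delta_\to.\tag{7}$$

The spectral bound $\Lambda_\to$ is known. It appears in [3, Theorem 1], where it is credited to earlier work. The new points are the bounds $\Theta_\to$ and $D_\to$, and the matching upper bound.

## III. Proof of Theorems 1–4

### A. Two lemmas

On $\mathcal H\oplus\mathcal H$ let $Q(a,b):=\|a\|^2-\|b\|^2$. Call a Hermitian form *ample* if it is non-negative on some $n$-dimensional subspace. Equivalently, its $n$-th largest eigenvalue is non-negative. The first lemma is a direct consequence of the Li–Sze theorem.

**Lemma 1.** Let $K$ be a Hermitian form on $\mathcal H\oplus\mathcal H$. If $K+tQ$ is ample for all $t>0$, there is a contraction $W$ with $K(a,Wa)\ge0$ for all $a$. If $K+tQ$ is ample for all $t\ne0$, then $W$ can be chosen unitary.

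**Lemma 2.** We have $\Theta_\to\le D_\to$. Moreover, let $0<\gamma<\pi/2$. If $\Theta_\to\le\gamma$, there is a continuous generator on $[0,1]$ with
$$\int_0^1\|A(s)\|\,ds\le\operatorname{artanh}(\sin\gamma),\qquad\Phi(1)\rho_i\Phi(1)^\dagger\le\rho_f.$$
If $\Theta\le\gamma$, it can be chosen so that $\Phi(1)\rho_i\Phi(1)^\dagger=\rho_f$.

### B. Proof of Lemma 1

On $\mathcal H^{\oplus4}$, with variables $(a,b,y,z)$, consider
$$K'=K(a,b)-\|y\|^2,\qquad Q'=Q(a,b)-\|z\|^2.$$
Every real combination $\alpha K'+\beta Q'$ is ample. For $\alpha\le0$ use the $y$-subspace, for $\beta\le0$ the $z$-subspace, and for $\alpha,\beta>0$ the hypothesis. By Fact 3, there is an $n$-dimensional subspace on which
$$\|b\|^2+\|z\|^2=\|a\|^2,\qquad K(a,b)=\|y\|^2.$$
On this subspace, $a=0$ forces $b=z=y=0$. It is therefore a graph over the variable $a$, and its second component $b=Wa$ defines the required contraction.

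For the second claim, omit $z$. The combinations with $\alpha>0$ are ample by hypothesis, with $t=0$ following by continuity. We now get $\|Wa\|=\|a\|$, so $W$ is unitary. ∎

### C. Proof of Lemma 2

Put $c=\cos\gamma$. For $\psi=\sqrt{\rho_i}\,a$ and $\phi=\sqrt{\rho_f}\,b$ define
$$K(a,b):=2\,\mathrm{Re}\langle\psi|\phi\rangle-c\big(\|\psi\|^2+\|\phi\|^2\big)=\sin^2\tfrac\gamma2\,\|\phi+\psi\|^2-\cos^2\tfrac\gamma2\,\|\phi-\psi\|^2.\tag{8}$$

*Step 1: a criterion for $\Theta_\to\le\gamma$.* For $t>0$, the form $K+tQ$ is strictly concave in $b$. Its maximiser $b=(t+c\rho_f)^{-1}\sqrt{\rho_f}\sqrt{\rho_i}\,a$ is linear in $a$. The maximum is $\langle a|M_t|a\rangle$, where
$$cM_t=ct+(1-c^2)\rho_i-\sqrt{\rho_i}\,(1+c\rho_f/t)^{-1}\sqrt{\rho_i}.$$
Thus $M_t\ge0$ if and only if
$$X=\big(ct+(1-c^2)\rho_i\big)^{-1/2}\sqrt{\rho_i}\,(1+c\rho_f/t)^{-1/2}$$
satisfies $XX^\dagger\le1$. The equivalent condition $X^\dagger X\le1$ reads
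$$\rho_i\big(ct+(1-c^2)\rho_i\big)^{-1}\le1+c\rho_f/t.$$
Multiply by $1-c^2$ and put $w=(1-c^2)/(ct)$. The condition becomes
$$c^2(1-w\rho_f)\le(1+w\rho_i)^{-1}.$$
Consequently, $M_t\ge0$ for all $t>0$ if and only if $c^2\kappa_\to\le1$, that is, $\Theta_\to\le\gamma$.

*Step 2: comparison with $D_\to$.* The function $u\mapsto-\log\cos\sqrt u$ has derivative at least $1/2$ on $[0,\pi^2/4)$, and $\log\cosh\lambda\le\lambda^2/2$. Hence, whenever $d(\psi,\phi)<\pi/2$,
$$\frac{2\,\mathrm{Re}\langle\psi|\phi\rangle}{\|\psi\|^2+\|\phi\|^2}=\frac{\cos\theta}{\cosh\lambda}\ge\cos d(\psi,\phi).$$
Suppose $D_\to<\gamma<\pi/2$. Then for each unit vector $a$ there is $b$ with $\|b\|\le1$ and $K(a,b)\ge0$. (If $\sqrt{\rho_i}\,a=0$, take $b=0$.) This gives $M_t\ge0$ for all $t>0$, so $\Theta_\to\le\gamma$. Since $\Theta_\to\le\pi/2$ always, we conclude that $\Theta_\to\le D_\to$.

*Step 3: the protocol.* Let $\Theta_\to\le\gamma$. By Step 1, for each $t>0$ the form $K+tQ$ is non-negative on the graph of its maximiser, so it is ample. Lemma 1 gives a contraction $W$ with $K(a,Wa)\ge0$ for all $a$. If $\Theta\le\gamma$, exchanging the two states gives ampleness for $t<0$ as well, and we take $W$ unitary.

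By (8) and Fact 2, there is $B$ with $\|B\|\le\tan(\gamma/2)<1$ and
$$\sqrt{\rho_f}\,W-\sqrt{\rho_i}=B\big(\sqrt{\rho_f}\,W+\sqrt{\rho_i}\big).$$
Set $\Phi(s)=(1-sB)^{-1}(1+sB)$. Then $\Phi(1)\sqrt{\rho_i}=\sqrt{\rho_f}\,W$. Hence $\Phi(1)\rho_i\Phi(1)^\dagger\le\rho_f$, with equality when $W$ is unitary. The generator is $A(s)=2B(1-s^2B^2)^{-1}$, and
$$\int_0^1\|A(s)\|\,ds\le2\operatorname{artanh}\|B\|\le2\operatorname{artanh}\big(\tan\tfrac\gamma2\big)=\operatorname{artanh}(\sin\gamma).\qquad∎$$

### D. Proof of Theorem 1

We first show that
$$\|A(t)\|\le1\ \text{ and }\ \Phi(T)\rho_i\Phi(T)^\dagger\le\rho_f\quad\Longrightarrow\quad T\ge\max\{D_\to,\Lambda_\to\}.\tag{9}$$
Under these assumptions $\Phi(T)$ maps $E(\rho_i)$ into $E(\rho_f)$, so Fact 1 gives $D_\to\le T$. Grönwall's inequality gives $\|\Phi(T)^{-1}\|\le e^T$. The min-max principle then yields $q_j\ge e^{-2T}p_j$, so $\Lambda_\to\le T$.

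Since $\tau_{op}$ is symmetric, (9) implies $\tau_{op}\ge\max\{D,\Lambda\}$. Together with Lemma 2, this proves (1) and the lower bound in (2).

For the upper bound in (2) we may assume $\Lambda<\infty$, so that the ranks agree. First apply, for unit time, the generator with eigenvalues $\frac12\log(q_j/p_j)$ on the eigenvectors spanning the support of $\rho_i$, and zero on its kernel. Then align the eigenbases by a unitary $e^{-iH}$ with $\|H\|\le\pi$. This gives $\tau_{op}\le\Lambda+\pi$, which is at most $3.03\,\Delta$ when $\Delta\ge1.55$.

When $\Delta\le1.55$, use (1). The function $\operatorname{artanh}(\sin x)$ is convex on $[0,\pi/2)$, vanishes at 0, and is smaller than $4.57$ at $x=1.55$. Hence $\tau_{op}\le2.95\,\Delta$. ∎

### E. Proof of Theorem 2

Suppose that $B=R^{1/2}CS^{1/2}$ with $\|C\|\le1$ and $\|R\|,\|S\|\le m<1$. Then
$$B(1\pm B)^{-1}=R^{1/2}C'S^{1/2},\qquad C'=C\big(1\pm S^{1/2}R^{1/2}C\big)^{-1},\qquad\|C'\|\le\frac1{1-m}.\tag{10}$$

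*Lower bound.* The left side of (3) is less than $\log2$, so it suffices to consider a conversion in time $T<\log2$. Put
$$B_1=\Phi(T)-1,\qquad B_2=1-\Phi(T)^{-1}=B_1(1+B_1)^{-1}.$$
Integrating $\dot\Phi=A\Phi$ gives $|||B_1|||\le\varepsilon:=e^T-1<1$. By the polar decomposition, $B_1=|B_1^\dagger|^{1/2}U|B_1|^{1/2}$ with $U$ unitary. By (10) and Fact 4, the choice $R=|B_1^\dagger|/(1-\varepsilon)$, $S=|B_1|/(1-\varepsilon)$ is feasible. Thus $\mu\le\varepsilon/(1-\varepsilon)$, which rearranges to $e^T\ge(1+2\mu)/(1+\mu)$.

*Upper bound.* Let $\mu<m<1/2$ and $h=1/(1-m)$. Choose a feasible point with $|||R|||,|||S|||<m$. Adding a small multiple of the identity to $R$, we may assume $R>0$. Put $\Phi_1=1+B_1$ and $\Phi_2=(1-B_2)^{-1}$. By Fact 4 and (10),
$$\Phi_k-1=R^{1/2}C_kS^{1/2},\qquad\|C_k\|\le h.$$
The constraints say that $\Phi_1\rho_i\Phi_1^\dagger\le\rho_f\le\Phi_2\rho_i\Phi_2^\dagger$. Fact 2 therefore gives contractions $W_1,W_2$ with
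$$\Phi_1\sqrt{\rho_i}=\sqrt{\rho_f}\,W_1,\qquad\sqrt{\rho_f}=\Phi_2\sqrt{\rho_i}\,W_2.$$
Consider the form
$$K(a,b)=h^2\big\|S^{1/2}\sqrt{\rho_i}\,a\big\|^2-\big\|R^{-1/2}(\sqrt{\rho_f}\,b-\sqrt{\rho_i}\,a)\big\|^2.$$
On the subspace $\{(a,W_1a)\}$ we have $K\ge0$ and $Q\ge0$. On $\{(W_2b,b)\}$ we have $K\ge0$ and $Q\le0$. So $K+tQ$ is ample for every real $t$.

Lemma 1 and Fact 2 now give a unitary $W$ and an operator $C$ with $\|C\|\le h$ such that
$$\sqrt{\rho_f}\,W=(1+B)\sqrt{\rho_i},\qquad B=R^{1/2}CS^{1/2}.$$
By Fact 4, $|||B|||\le hm<1$. The path $\Phi(s)=1+sB$, $0\le s\le1$, converts $\rho_i$ into $\rho_f$. Its generator $B(1+sB)^{-1}$ has cost at most
$$\int_0^1\frac{hm\,ds}{1-shm}=\log\frac{1-m}{1-2m}.$$
Letting $m\downarrow\mu$ completes the proof. ∎

### F. Proof of Theorem 3

Write $A=\alpha+i\alpha'+\frac12(w-ih)\cdot\vec\sigma$, with $\alpha,\alpha'\in\mathbb R$ and $w,h\in\mathbb R^3$. In the coordinates (4), the equation $\dot\rho=A\rho+\rho A^\dagger$ becomes
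$$\dot a=\alpha,\qquad\dot x=\sqrt{1+|x|^2}\,w+h\times x.$$
Suppose that $\alpha'=0$ and $h\perp w$, and put $u=\sqrt{4\alpha^2+|h|^2}$, $v=|w|$. Then $\operatorname{Tr}A^\dagger A=(u^2+v^2)/2$ and $\det A=(u^2-v^2)/4$. The singular values of $A$ are therefore $|u\pm v|/2$, and $|||A|||=N(u,v)$. The function $N$ is a norm on $\mathbb R^2$ that is even in each variable, so it is non-decreasing in $|u|$ and $|v|$.

*Reduction.* Take any conversion in time $T$. Choose measurably a unit vector $\nu(t)$ orthogonal to $x(t)$ and $\dot x(t)$. Replace
$$\alpha'\mapsto0,\qquad w\mapsto w-(w\cdot\nu)\nu,\qquad h\mapsto(h\cdot\nu)\nu.$$
Projecting the equation for $\dot x$ onto $\nu^\perp$ shows that the trajectory is unchanged. In a basis where $\nu\cdot\vec\sigma=\sigma_y$, the new generator is the entrywise real part $(A+\bar A)/2$. Its norm is therefore at most $|||A|||$. Thus we may assume $\alpha'=0$ and $h\perp w$ at all times.

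*Lower bound.* Let $\beta=\min\{\varphi,\int_0^T|h|\,dt\}$. The triangle inequality and the monotonicity of $N$ give
$$T\ge\int_0^TN(u,v)\,dt\ge N\Big(\sqrt{4\lambda^2+\beta^2},\ \int_0^T|w|\,dt\Big).$$
Let $O(t)$ be the rotation with angular velocity $h(t)$ and $O(0)=1$, and put $y=O^{-1}x$. Then $|\dot y|/\sqrt{1+|y|^2}=|w|$. The rotation $O(T)$ turns any vector by at most $\int_0^T|h|\,dt$. Hence $y(T)$ makes an angle of at least $\varphi-\beta$ with $y(0)=x_i$.

Consider the map from $\mathbb R^3$ to $\mathbb C$ given by
$$y\mapsto|y|\exp\big(i\min\{\angle(y,x_i),\,\varphi-\beta\}\big),$$
understood as $y\mapsto|y|$ when $\varphi=0$. It preserves the modulus, and it is 1-Lipschitz by the law of cosines. It therefore sends $y(t)$ to a curve from $|x_i|$ to $|x_f|e^{i(\varphi-\beta)}$ of cigar length at most $\int_0^T|w|\,dt$. This integral is thus at least $\ell(\varphi-\beta)$, which proves the lower bound in (5).

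*Attainment.* The cigar metric is complete, so a shortest geodesic $z$ exists. On $[0,1]$ take $\alpha=\lambda$, $\alpha'=0$, $h=\beta\nu$, and $w(s)$ as in (6). Then $a(s)=a_i+\lambda s$ and $x(s)=e^{i\beta s}z(s)$ solve the equations of motion and end at $\rho_f$. Since $h\perp w$ and $|w|=\ell(\varphi-\beta)$, the generator has constant norm equal to the right side of (5). Rescaling time gives (6). ∎

**Remark 1.** The geodesics of the cigar are
$$z(\xi)=e^{i(m\xi+\chi_0)}(m\cosh\xi+i\sinh\xi),\qquad m,\chi_0\in\mathbb R.\tag{11}$$
Indeed, $1+|z|^2=(1+m^2)\cosh^2\xi$ and $z'=i(1+m^2)e^{i(m\xi+\chi_0)}\cosh\xi$. The geodesic equation $z''=\bar z\,z'^2/(1+|z|^2)$ follows. The speed is $\sqrt{1+m^2}$ and the angular momentum $\mathrm{Im}(\bar zz')/(1+|z|^2)$ is $m$. Letting $m$ range over $[-|z|,|z|]$, with either sign of $\xi$, produces every direction at a given point.

Thus $\ell(\chi)$ is the least value of $\sqrt{1+m^2}\,|\xi_f-\xi_i|$ among arcs (11) with the prescribed endpoints. The moduli of the endpoints fix $|\xi_i|$ and $|\xi_f|$ in terms of $m$, and the angle $\chi$ leaves one scalar equation for $m$. The expression for $z'$ also shows that $w(s)$ rotates uniformly. Rotating controls and reductions to a surface are familiar from sub-Riemannian geometry on $SL(2,\mathbb R)$ [9, 10].

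### G. Proof of Theorem 4

*Lower bound.* Write a Lindblad generator as
$$L(X)=AX+XA^\dagger+\sum_kL_kXL_k^\dagger,\qquad A=-iH-\Gamma,\qquad\Gamma=\tfrac12\sum_kL_k^\dagger L_k,$$
with $H$ and all $L_k$ traceless. Following Lindblad [11], average the dual generator $L^*$ over the unitary group:
$$Y:=\int U^\dagger L^*(U)\,dU=A-g,\qquad g=\operatorname{Tr}\Gamma/n\ge0.$$
We have $\|Y\|\le\|L\|_\diamond$ and $Y^\dagger Y=A^\dagger A+2g\Gamma+g^2\ge A^\dagger A$. Therefore
$$\|A\|\le\|L\|_\diamond.\tag{12}$$
Let $\Phi$ be the propagator of $A(t)$ and put $\Psi(t)=\Phi(T)\Phi(t)^{-1}$. With $J_t$ denoting the completely positive jump part of $L(t)$, Duhamel's formula gives
$$\rho(T)=\Phi(T)\rho_i\Phi(T)^\dagger+\int_0^T\Psi(t)\,J_t(\rho(t))\,\Psi(t)^\dagger\,dt.\tag{13}$$
As observed in [3], the integral is positive semidefinite. The lower bounds in (7) now follow from (9), (12) and Lemma 2.

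*Upper bound.* We first show that time-dependent jumps can supply any positive remainder in (13). Let $A(t)$ be piecewise continuous, and suppose that
$$\Gamma(t):=-\tfrac12\big(A(t)+A(t)^\dagger\big)\ge0,\qquad Z:=\rho_f-\Phi(T)\rho_i\Phi(T)^\dagger\ge0.$$
Let $\eta(t)$ be the normalised state proportional to $\Psi(t)^{-1}Z\,(\Psi(t)^{-1})^\dagger$, or any fixed normalised state if $Z=0$. Then
$$L(t)(X)=AX+XA^\dagger+2\operatorname{Tr}[\Gamma X]\,\eta(t)$$
is a Lindblad generator, and $\|L(t)\|_\diamond\le2\|A\|+2\|\Gamma\|$. By trace preservation, the integral in (13) has trace $\operatorname{Tr}Z$. If $Z\ne0$, the integral is a multiple of $Z$ and hence equals $Z$. If $Z=0$, it is positive with zero trace and hence vanishes. In both cases $\rho(T)=\rho_f$.

We apply this construction twice. First, take the generator $A$ from Lemma 2 and replace it by $A-\|A\|$. This multiplies the propagator by a positive number at most 1, so $Z\ge0$. The new generator has norm at most $2\|A\|$, and $0\le\Gamma\le2\|A\|$. Hence
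$$\tau_\diamond\le8\operatorname{artanh}(\sin\Theta_\to).$$

Second, assume $\Lambda_\to<\infty$. Align the ordered eigenbases in unit time by a Hamiltonian of norm at most $\pi$, and then use $A=-\Lambda_\to$ for unit time. Here $Z\ge0$ because $e^{-2\Lambda_\to}p_j\le q_j$. Hence
$$\tau_\diamond\le2\pi+4\Lambda_\to.$$

For $\Delta_\to\le1$, convexity and the first estimate give $\tau_\diamond\le8\operatorname{artanh}(\sin1)\,\Delta_\to\le9.9\,\Delta_\to$. For $\Delta_\to\ge1$, the second gives $\tau_\diamond\le(4+2\pi)\Delta_\to$. ∎

**Remark 2.** The balanced cost $\|H\|+\|\Gamma\|$ of [3] lies between $\|A\|$ and $2\|L\|_\diamond$, by (12). For that cost, the minimal time over time-dependent generators therefore lies between $\Delta_\to$ and $20.6\,\Delta_\to$. For the unitarily invariant superoperator norms of [1], equivalence of norms shows that $\Delta_\to$ determines the time-dependent minimal time up to constants depending only on $n$.

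## IV. Exemplary applications

### A. States with flat spectra

Let $\rho_i=pP$ and $\rho_f=qP'$, where $P,P'$ are projections of equal rank. Let $\theta$ be the largest principal angle between their ranges, and put $\lambda=\frac12\log(q/p)$. Then
$$\tau_{op}=D=\sqrt{\lambda^2+\theta^2}.$$
To see this, assume $p\ge q$ by symmetry. Choose a unit vector $e$ in the range of $P$ with $\|P'e\|=\cos\theta$. Every vector of $E(\rho_f)$ has length at most $\sqrt q$ and makes an angle of at least $\theta$ with $\sqrt p\,e\in E(\rho_i)$. This gives $D\ge\sqrt{\lambda^2+\theta^2}$.

Conversely, rotating each pair of principal vectors gives a Hermitian $H$ with $\|H\|=\theta$ and $e^{-iH}Pe^{iH}=P'$. The normal generator $\lambda-iH$ performs the conversion in unit time and has norm $\sqrt{\lambda^2+\theta^2}$.

For rank one, this is the formula of [1] minimised over the phase of the target vector. For $P=P'$ one finds $\kappa=\cosh^2\lambda$, so that $\operatorname{artanh}(\sin\Theta)=|\lambda|$. The upper bound in (1) is then attained.

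### B. Rotation of a weakly populated level

Let $n=3$, $0<\theta<\pi/2$, $0<\varepsilon<1$, and $|\chi\rangle=\cos\theta|1\rangle+\sin\theta|2\rangle$. Consider
$$\rho_i=(1-\varepsilon)|0\rangle\langle0|+\varepsilon|1\rangle\langle1|,\qquad\rho_f=(1-\varepsilon)|0\rangle\langle0|+\varepsilon|\chi\rangle\langle\chi|.$$
On the span of $|1\rangle,|2\rangle$, the matrix $(1+w\rho_i)(1-w\rho_f)$ has trace $2-w^2\varepsilon^2\cos^2\theta$ and determinant $1-w^2\varepsilon^2$. Its larger eigenvalue tends to $1/\cos^2\theta$ as $w\to\infty$, so $\Theta_\to\ge\theta$. The rank-one generator of [1] performs the conversion in time $\theta$. Hence, for every $\varepsilon$ and every unitarily invariant norm,
$$\tau=\Theta=\theta,\qquad\tau_\diamond\ge\theta.$$

The earlier bounds vanish here as $\varepsilon\to0$. The mixed-state bounds of [1] are $O(\varepsilon)$, and the Bures angle underlying [2] is $O(\sqrt\varepsilon)$. The bound of [3] for the balanced cost is the larger of $\Lambda_\to=0$ and
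$$\max_{0\le M\le1}\Big(\sqrt{\operatorname{Tr}M\rho_i}-\sqrt{\operatorname{Tr}M\rho_f}\Big)\le\sqrt\varepsilon.$$

### C. Qubit states with equal purity

Take two normalised qubit states whose Bloch vectors have a common length $b\in(0,1)$ and enclose an angle $\varphi>0$. Then $\lambda=0$. The circle $|z|=|x_f|$ has cigar length $b$ per radian, so $\ell$ is $b$-Lipschitz and $\ell(0)=0$. For the operator norm $N(u,v)=(|u|+|v|)/2$, and the minimum in (5) is at $\beta=0$:
$$\tau_{op}=\tfrac12\ell(\varphi)\le\tfrac12b\varphi.$$
The optimal Hamiltonian (6) is purely anti-Hermitian. A Hermitian Hamiltonian of unit operator norm needs time $\varphi/2$, so the speed-up is at least $1/b$. It is unbounded near the maximally mixed state, whereas for pure states this norm allows no speed-up [1].

## V. Concluding remarks

We have extended the fixed-norm conversion problem of [1] to mixed states, with upper bounds as well as lower ones. In every dimension, two spectral quantities determine the minimal time up to a universal factor. This holds for non-Hermitian Hamiltonians in the operator norm and for Lindblad generators in the diamond norm. The non-Hermitian problem is solved exactly for a qubit in every unitarily invariant norm, and for flat spectra of any rank in the operator norm.

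Several questions remain open. We have no exact formula for general states when $n\ge3$, and we do not claim that the constants $3.03$ and $4+2\pi$ are optimal. For a general unitarily invariant norm, Theorem 2 is two-sided only for nearby states. Our Lindblad protocols are time dependent, so the exact problem for time-independent Lindblad generators posed in [1] is not settled here.
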